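\documentclass[11pt,english,a4paper]{smfart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\KK}{K\langle\langle \bx\rangle\rangle}

\begin{document}
\title[Diagonalization and interpolation]{Diagonalization and interpolation of algebraic Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{altabstract}
Adamczewski et Bell ont major\'e, polynomialement en $p$, le degr\'e et la hauteur de la diagonale d'une s\'erie alg\'ebrique en caract\'eristique $p$. Nous obtenons leur th\'eor\`eme en quelques lignes, par interpolation de Lagrange et alg\`ebre lin\'eaire.
\end{altabstract}

\begin{abstract}
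Adamczewski and Bell showed that, in characteristic $p$, the diagonal of an algebraic series $f$ has degree at most $p^A$ and height at most $Ap^A$, with $A$ computable from the degree, the height and the number of variables of $f$. We give a short proof, consisting of one Lagrange interpolation identity and one count of linear equations. It uses no Cartier operators, residues or auxiliary variables, applies directly to Laurent series over any field of characteristic $p$, and gives a small explicit value of $A$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many transcendental power series met in geometry and in combinatorics become algebraic when their coefficients are reduced modulo a prime. A standard example is
$$
g(t):=\sum_{i\geq 0}\binom{2i}{i}^2t^i\,.
$$

\begin{itemize}
\item[$\bullet$] Up to normalization, $g$ is a complete elliptic integral, and it is transcendental over $\mathbb Q(t)$.

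\smallskip

\item[$\bullet$] By Lucas' congruences, $g\equiv P g^p \pmod p$, where $P$ is the truncation of $g$ below degree $p$. So $g$ is algebraic modulo every prime $p$, of degree less than $p$.

\smallskip

\item[$\bullet$] The coefficient of $t^i$ in $g$ is that of $x_1^ix_2^i$ in the algebraic series $\big((1-4x_1)(1-4x_2)\big)^{-1/2}$.
\end{itemize}

\medskip

The third property alone forces a bound for the degree modulo $p$ that is polynomial in $p$. This note gives a short proof of the general theorem behind this fact.

Let $K$ be a field and let $\bx=(x_1,\ldots,x_n)$. For $\bm\in\mathbb Z^n$, write $\bx^{\bm}:=x_1^{m_1}\cdots x_n^{m_n}$ and $|\bm|:=m_1+\cdots+m_n$. The \emph{diagonal} of a series $f=\sum_{\bm}a(\bm)\bx^{\bm}$ is
\begin{equation}\label{eq: diag}
\Delta(f):=\sum_{i}a(i,\ldots,i)\,t^i\,.
\end{equation}

\begin{defn}{\rm
The \emph{height} of a polynomial $E\in K[\bx][Y]$ is its total degree in $\bx$, and its \emph{degree} is its degree in $Y$. A series $f$ is \emph{algebraic} if $E(f)=0$ for some nonzero $E$. The \emph{degree} and the \emph{height} of $f$ are the least degree and the least height of such an $E$. Both are attained by the minimal polynomial of $f$, taken irreducible in $K[\bx][Y]$, since it divides all the others.}
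\end{defn}

In characteristic $p$, the diagonal of $f$ was shown to be algebraic by Furstenberg \cite{Fur} for rational $f$, and by Deligne \cite{De} for algebraic $f$. For $f$ with integer coefficients, Deligne asked whether the degree of the reduction $\Delta(f)_{\vert p}$ grows at most polynomially with $p$. The elementary proofs of his theorem in \cite{DL,Har88,SW} do not give an effective bound of this kind. Adamczewski and Bell \cite{AB} answered the question with Theorems \ref{theo: modp}, \ref{theo: main} and \ref{theo: modpbis} below, for an effective but very large constant $A=A(n,d,h)$. We prove these theorems with
\begin{equation}\label{eq: A}
A:=N+h\,,\qquad\text{where}\qquad N:=d\left(\binom{n+h}{n}-\binom{h}{n}\right).
\end{equation}

\begin{thm}\label{theo: modp}
If $f\in\mathbb Z[[\bx]]$ is algebraic of degree at most $d$ and height at most $h$, then for each prime $p$ the series $\Delta(f)_{\vert p}\in\mathbb F_p[[t]]$ is algebraic of degree at most $p^A$ and height at most $Ap^A$.
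\end{thm}

This is a consequence of the main theorem, which concerns a fixed characteristic.

\begin{thm}\label{theo: main}
Suppose that $K$ has characteristic $p>0$. If $f\in K[[\bx]]$ is algebraic of degree at most $d$ and height at most $h$, then $\Delta(f)$ is algebraic of degree at most $p^A$ and height at most $Ap^A$.
\end{thm}

The height bound $Ap^A$ is that of the published version of \cite{AB}, and it implies the bound $A^2p^{A+1}$ of the preprint. As in \cite{AB}, the theorem extends to multivariate Laurent series (Theorem \ref{theo: laurent}), and it applies to more general reductions.

\begin{thm}\label{theo: modpbis}
Suppose that $K$ has characteristic $0$. If $f\in K[[\bx]]$ is algebraic of degree at most $d$ and height at most $h$, then its coefficients lie in a finitely generated $\mathbb Z$-algebra $R\subseteq K$ with the following property. For each maximal ideal $\mathfrak M$ of $R$, the reduction $\Delta(f)_{\vert\mathfrak M}$ is algebraic of degree at most $p^A$ and height at most $Ap^A$, where $p$ is the characteristic of the finite field $R/\mathfrak M$.
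\end{thm}

The proof in \cite{AB} expresses $f$ as a diagonal of a rational function in $2n$ variables, through an induction on $n$ involving resultants. The simplest earlier proof known to us is due to Adamczewski, Bostan and Caruso \cite{ABC23,ABC}, who extend a one-variable method of Bostan, Caruso, Christol and Dumas \cite{BCCD}. They express $f$ as a residue instead. For power series, they bound the degree of $\Delta(f)$ by $p^{N'}-1$, where $N'$ is our $N$ with $d+1$ in place of $d$. Combining their result with Propositions 5.1 and 5.2 of \cite{AB}, they obtain Theorem \ref{theo: main} with $A=(d+1)\binom{n+h}{n}$. Our constants are slightly smaller, but the purpose of this note is the shorter argument. We do not consider the refinements of \cite{ABC} to Newton polytopes and partial diagonals, nor the lower bounds of \cite{AB}.

\medskip

Section \ref{sec: strategy} presents the idea and relates it to earlier work. Section \ref{sec: laurent} fixes notation for Laurent series, Section \ref{sec: interpolation} contains the only lemma, and the theorems are proved in Section \ref{sec: main}.

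%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strategy of the proof}\label{sec: strategy}

Let $K$ have characteristic $p$. Since $\Delta(f)^{p^i}=\Delta(f^{p^i})$, it is enough to find a linear relation over $K[t]$ between the diagonals of $f,f^p,\ldots,f^{q}$, where $q:=p^N$. We treat all these powers at once.

\medskip

\noindent{\bf Step 1 (Interpolation).} If $f=P/Q$ is rational and $k\leq q$, then
$$
f^k=P^kQ^{q-k}\cdot(1/Q)^q
$$
is a polynomial of degree at most $hq$ times a $q$-th power that does not depend on $k$. For a simple root $f$ of a polynomial $E$ of degree $d$, we need $d$ such terms:
$$
f^k=\sum_{j=0}^{d-1}c_{k,j}\cdot\big(f^j/E'(f)\big)^q\,,\qquad c_{k,j}\in K[\bx]\,,\quad \deg c_{k,j}\leq hq\,.
$$
Here and below, $E'$ is the derivative with respect to $Y$. The $c_{k,j}$ are the coefficients of a Lagrange polynomial whose nodes are the $q$-th powers of the roots of $E$.

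\medskip

\noindent{\bf Step 2 (Counting).} The diagonal of $\bx^{\bu}w^q$ vanishes unless the coordinates of $\bu$ are all congruent modulo $q$. Up to powers of $x_1\cdots x_n$, the number of such monomials of degree at most $hq$ does not depend on $q$. Our $N+1$ diagonals thus lie in a $K[t]$-module with $N$ generators, and so they are linearly dependent.

\begin{rem}{\rm
The proofs in \cite{AB} and \cite{ABC} both construct a finite-dimensional space invariant under the Cartier operators. In \cite{ABC}, this requires passing to a perfect field, a separability lemma, a residue formula in an extra variable, a second family of Cartier operators adapted to $f$, and a commutation rule between these operators and residues. Invariance must then be converted into an algebraic equation, and the height is bounded by inverting and iterating a matrix equation \cite[Section 5]{AB}. Here no invariant space is constructed, and a single linear system bounds both the degree and the height.}
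\end{rem}

\begin{rem}{\rm
Several ingredients come from elsewhere. The elements $f^j/E'(f)$ go back to Euler's formulas for the trace form \cite[Chapter III, \S 6]{Se}, and they are central in \cite{BCCD,ABC23,ABC}. Expansions like that of Step 1 can be deduced from the invariance theorems of those papers; see in particular \cite[Section 3.1]{BCCD}. Without degree bounds, the fact that one discriminant or Jacobian serves as a denominator for every $q$ is the source of test elements in the work of Hochster and Huneke \cite[Section 6]{HH}, \cite{Ho}. Ending with a linear relation between Frobenius powers is standard in the subject \cite{Fur,CKMR,AB}. What we believe to be new is the direct proof of Step 1, with its degree bound, and its use for the single value $q=p^N$ in place of the Cartier operators.}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Laurent series and their diagonals}\label{sec: laurent}

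In order to divide by $E'(f)$, which may vanish at the origin, we work as in \cite{AB} in the field
$$
\KK:=K((x_1))((x_2))\cdots((x_n))\,.
$$
It contains $K[[\bx]]$ and $K(\bx)$. Each of its elements has a unique expansion $w=\sum_{\bm\in\mathbb Z^n}a(\bm)\bx^{\bm}$, in which the exponents of $x_n$ are bounded below. Formula (\ref{eq: diag}) therefore defines a $K$-linear map $\Delta:\KK\to K((t))$, and clearly
\begin{equation}\label{eq: shift}
\Delta\big((x_1\cdots x_n)^r\,w\big)=t^r\Delta(w)\,.
\end{equation}
Suppose that $K$ has characteristic $p$ and that $q$ is a power of $p$. A Laurent series in one variable is raised to the power $q$ term by term. By induction on $n$, we get
\begin{equation}\label{eq: frob}
w^q=\sum_{\bm}a(\bm)^q\,\bx^{q\bm}\,,\qquad\text{and hence}\qquad\Delta(w^q)=\Delta(w)^q\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An interpolation formula}\label{sec: interpolation}

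We use the theorem on symmetric polynomials in its usual precise form: \emph{a symmetric polynomial in $\mathbb Z[z_1,\ldots,z_d]$ of degree at most $q$ in each variable is an integer polynomial of total degree at most $q$ in the elementary symmetric polynomials $e_1,\ldots,e_d$.} Indeed, its lexicographically leading monomial $z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ is also that of $e_1^{\alpha_1-\alpha_2}e_2^{\alpha_2-\alpha_3}\cdots e_d^{\alpha_d}$, a product of $\alpha_1\leq q$ factors. One subtracts a multiple of this product and repeats.

\begin{lem}\label{lem: key}
Let $K$ have characteristic $p$, and let $f\in\KK$ be a root of a polynomial $E\in K[\bx][Y]$ of degree $d\geq1$ and height at most $h$. Let $q$ be a power of $p$ and let $0\leq k\leq q$. Then there are $c_0,\ldots,c_{d-1}\in K[\bx]$, of total degree at most $hq$, such that
$$
f^k\,E'(f)^q=\sum_{j=0}^{d-1}c_j\,f^{qj}\,.
$$
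\end{lem}

\begin{proof}
Write $E=\sum_{i=0}^da_iY^i=a_d\prod_{i=1}^d(Y-f_i)$ over an algebraic closure of $\KK$, with $f_1=f$. The $f_i$ need not be distinct. Define the $c_j$ by
$$
\sum_{j=0}^{d-1}c_jY^j:=a_d^{\,q}\sum_{i=1}^{d}f_i^{\,k}\prod_{\ell\neq i}\big(Y-f_\ell^{\,q}\big)\,.
$$
At $Y=f^q$, the terms with $i\neq1$ vanish, and what remains is
$$
f^k\Big(a_d\prod_{\ell\neq1}(f-f_\ell)\Big)^q=f^k\,E'(f)^q\,.
$$
Moreover, $c_j/a_d^{\,q}$ is given by a symmetric integer polynomial in $f_1,\ldots,f_d$, of degree at most $q$ in each of them because $k\leq q$. It is thus an integer polynomial of total degree at most $q$ in the quotients $a_i/a_d$. Hence $c_j$ is an integer combination of products of $q$ of the $a_i$. So it lies in $K[\bx]$ and has total degree at most $hq$.
\end{proof}

\begin{rem}{\rm
For $E=QY-P$, the lemma says that $f^kQ^q=P^kQ^{q-k}$. For $E=aY^2+bY+c$, it says that
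$$
f^k(2af+b)^q=a^{q-k}\sigma_k\,f^q-c^k\sigma_{q-k}\,,
$$
where $\sigma_0=2$, $\sigma_1=-b$ and $\sigma_{i+2}=-b\sigma_{i+1}-ac\,\sigma_i$.}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{theo: modp}, \ref{theo: main} and \ref{theo: modpbis}}\label{sec: main}

All three theorems follow from the next one, which contains \cite[Theorem 7.1]{AB}. The integers $N$ and $A$ are those of (\ref{eq: A}).

\begin{thm}\label{theo: laurent}
Let $K$ be any field of characteristic $p>0$, and let $f\in\KK$ be a root of a nonzero polynomial $E\in K[\bx][Y]$ of degree at most $d$ and height at most $h$. Then there are $Q_0,\ldots,Q_N\in K[t]$, not all zero and of degree at most $Nhp^N$, such that
\begin{equation}\label{eq: ore}
Q_0\,\Delta(f)+Q_1\,\Delta(f)^p+\cdots+Q_N\,\Delta(f)^{p^N}=0\,.
\end{equation}
In particular, $\Delta(f)$ has degree at most $p^A$ and height at most $Ap^A$.
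\end{thm}

\begin{proof}
The last assertion follows from (\ref{eq: ore}), since $N\leq A$ and $h\leq p^h$.

\medskip

Assume first that $E$ has degree exactly $d$ and that $E'(f)\neq0$. Set $q:=p^N$, $D:=hq$, and $w_j:=f^j/E'(f)$ for $0\leq j<d$. Let
$$
\mathcal M:=\big\{\bm\in\mathbb N^n \;:\; |\bm|\leq h \text{ and some coordinate of $\bm$ is zero}\big\}\,.
$$
This set has $\binom{n+h}{n}-\binom hn$ elements. We can thus list the series $\Delta(\bx^{q\bm}w_j^q)$, for $\bm\in\mathcal M$ and $0\leq j<d$, as $g_1,\ldots,g_N$.

Let $0\leq i\leq N$. By Lemma \ref{lem: key} with $k=p^i$, the series $f^{p^i}$ is a $K$-linear combination of terms $\bx^{\bu}w_j^q$ with $\bu\in\mathbb N^n$ and $|\bu|\leq D$. For such a term, write $\bu=(r,\ldots,r)+\bv$, where $r\leq D$ is the least coordinate of $\bu$. By (\ref{eq: shift}), its diagonal is $t^r\Delta(\bx^{\bv}w_j^q)$. There are two cases.

\smallskip

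\begin{itemize}
\item[{\rm (i)}] If $\bv\in q\mathbb N^n$, then $\bv/q\in\mathcal M$, so $\Delta(\bx^{\bv}w_j^q)$ is one of $g_1,\ldots,g_N$.

\smallskip

\item[{\rm (ii)}] Otherwise, one coordinate of $\bv$ is zero and another is nonzero modulo $q$. By (\ref{eq: frob}), every exponent in $\bx^{\bv}w_j^q$ is congruent to $\bv$ modulo $q$, so $\Delta(\bx^{\bv}w_j^q)=0$.
\end{itemize}

\smallskip

\noindent Hence there are $P_{i,\ell}\in K[t]$ of degree at most $D$ such that
$$
\Delta(f)^{p^i}=\Delta\big(f^{p^i}\big)=\sum_{\ell=1}^{N}P_{i,\ell}\,g_\ell\qquad(0\leq i\leq N)\,.
$$
Relation (\ref{eq: ore}) therefore holds as soon as $\sum_{i=0}^NQ_iP_{i,\ell}=0$ for $1\leq\ell\leq N$. For polynomials $Q_i$ of degree at most $ND=Nhp^N$, this is a system of $N(ND+D+1)$ homogeneous linear equations over $K$ in $(N+1)(ND+1)$ unknowns. There is one more unknown than there are equations, so a nonzero solution exists.

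\medskip

The general case follows by induction on $d$, the case $d=1$ being covered above. Note that $N$ increases strictly with $d$. If $f$ is a root of a nonzero polynomial of degree less than $d$ and height at most $h$, the induction hypothesis applies to $f$. If not, then $E$ has degree $d$, and either $E'(f)\neq0$, which we have treated, or $E'$ is the zero polynomial. In the latter case, $E(Y)=E_0(Y^p)$ and the induction hypothesis applies to the root $f^p$ of $E_0$. It gives a relation between the series $\Delta(f^p)^{p^i}=\Delta(f)^{p^{i+1}}$, $0\leq i\leq N-1$, with coefficients of degree at most $Nhp^N$. This relation has the form (\ref{eq: ore}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo: main} and \ref{theo: modp}]
For Theorem \ref{theo: main}, apply Theorem \ref{theo: laurent} to the minimal polynomial $E$ of $f$. For Theorem \ref{theo: modp}, scale $E$ so that its coefficients, as a polynomial in $\bx$ and $Y$, are coprime integers. For every prime $p$, the reduction $E_{\vert p}$ is then nonzero and vanishes at $f_{\vert p}$. Theorem \ref{theo: laurent} applies, and $\Delta(f_{\vert p})=\Delta(f)_{\vert p}$.
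\end{proof}

For Theorem \ref{theo: modpbis} we must also produce the ring $R$. In \cite{AB} it comes from the rationalization theorem of \cite{DL}. The classical argument for Eisenstein's theorem is enough.

\begin{proof}[Proof of Theorem \ref{theo: modpbis}]
Let $E$ be the minimal polynomial of $f=\sum_{\bm}a(\bm)\bx^{\bm}$. As the characteristic is zero, $E'(f)\neq0$. Order $\mathbb N^n$ by total degree and then lexicographically. This order $\prec$ is compatible with addition, and each element has finitely many predecessors. Let $c\,\bx^{\bv}$ be the lowest term of $E'(f)$. Let $R$ be the subring of $K$ generated by $c$, $c^{-1}$, the scalar coefficients of $E$, and the $a(\bm)$ with $\bm\preceq\bv$.

We show by induction that $a(\bm)\in R$ for all $\bm\succ\bv$. Write $f=P+\rho$, where $P\in R[\bx]$ collects the terms of exponent $\prec\bm$. Taylor's formula at $f$ gives
$$
E(P)=-\rho\,E'(f)+\rho^2H\,,\qquad H\in K[[\bx]]\,.
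$$
All exponents in $\rho^2H$ are $\succeq2\bm\succ\bm+\bv$. The coefficient of $\bx^{\bm+\bv}$ in $E(P)\in R[\bx]$ is thus $-c\,a(\bm)$, and so $a(\bm)\in R$.

Let $\mathfrak M$ be a maximal ideal of $R$. The field $R/\mathfrak M$ is finitely generated as a ring, hence finite by the Nullstellensatz \cite[Theorem 4.19]{Eis}. Since $c$ is a unit of $R$, the series $E'(f)$ is nonzero modulo $\mathfrak M$, and therefore so is $E$. Theorem \ref{theo: laurent}, applied to $f_{\vert\mathfrak M}$ and $E_{\vert\mathfrak M}$, gives the stated bounds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
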